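\documentclass[10pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=2.35cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,booktabs,enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newcommand{\G}{\mathcal G}
\newcommand{\HH}{\mathcal H}
\setlist[enumerate]{label=(\roman*),itemsep=0.15em,topsep=0.25em}

\begin{document}
\title{\bf\Large The Frankl--Gryaznov--Talebanfard conjecture fails\\ in every uniformity above three}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Frankl, Gryaznov, and Talebanfard conjectured a hypergraph version of Zykov's theorem: Tur\'an's partite construction has the most cliques among $n$-vertex $r$-uniform hypergraphs with clique number $\ell$. Chen, Deng, Hou, Liu, and Zhang recently verified the case $(r,\ell)=(3,4)$ for large $n$. We disprove the conjecture for every $r\ge4$. There are counterexamples with $n\le2\ell$, and we prove that for $r=3$ the conjecture holds throughout this range.

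For large $r$, we show that the partite construction with sufficiently many parts is extremal only when its parts have at most $r$ vertices, and that the conjecture also fails for fixed $\ell$ and arbitrarily large $n$. We then determine the correct order of the exponential saving at $\ell=n/2$: the maximum number of cliques is $2^{n-\Theta(n\log^2r/r^2)}$, whereas the conjecture predicts $2^{n-\Theta(n/r)}$.
\end{abstract}

\noindent\textit{Keywords:} hypergraph Tur\'an problems, counting cliques, covering designs\\
\textit{MSC2020:} 05C35, 05C65, 05D05

\section{Introduction}

An $r$-uniform hypergraph, or $r$-graph, $\HH$ consists of a vertex set $V(\HH)$ and a family of $r$-element subsets of it, called edges. We write $K_\ell^r$ for the complete $r$-graph on $\ell$ vertices. Tur\'an~\cite{Tur41} showed that the balanced complete $\ell$-partite graph has the most edges among $K^2_{\ell+1}$-free graphs, and Zykov~\cite{Zyk49} showed that it also has the most cliques of every size.

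The natural analogue of this graph is the $r$-graph $\mathbb T_r(m,x)$ with $m$ parts of size $x\ge r-1$, whose edges are the $r$-sets not contained in one part. Its clique number is $m(r-1)$. Tur\'an conjectured that it asymptotically maximizes the number of edges. This was disproved by Sidorenko for $r\ge4$ (see~\cite{Sid95}) and, very recently, by Ma and Zhao~\cite{MZ26} for $r=3$.

This paper concerns the analogue of Zykov's theorem. A clique of $\HH$ is a vertex set all of whose $r$-subsets are edges, so every set with fewer than $r$ vertices is a clique. Let $k(\HH)$ be the number of cliques, and for $n\ge\ell\ge r-1$ define
\[
k_r(n,\ell)\coloneqq\max\bigl\{k(\HH):\HH\text{ is an $n$-vertex $K_{\ell+1}^r$-free $r$-graph}\bigr\}.
\]
Put $V(x,t)\coloneqq\sum_{j=0}^t\binom xj$, so that $k(\mathbb T_r(m,x))=V(x,r-1)^m$. Frankl, Gryaznov, and Talebanfard~\cite{FGT22} showed that $k_r(n,\ell)$ governs a variant of the Sauer--Shelah lemma arising in the study of depth-three circuits, and they made the following conjecture.

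\begin{conjecture}[{\cite[Conjecture 14]{FGT22}}]\label{conj}
We have
\[
k_r(n,\ell)\le V\!\left(\frac{(r-1)n}{\ell},\,r-1\right)^{\ell/(r-1)}.
\]
Moreover, if $\ell=m(r-1)$ and $n=mx$ for integers $m$ and $x$, then $\mathbb T_r(m,x)$ is the only extremal $r$-graph.
\end{conjecture}

The case $r=2$ follows from Zykov's theorem, and the construction is extremal for every $r$ when $x\in\{r-1,r\}$~\cite[Theorem~8]{FGT22}. For $(r,\ell)=(3,4)$, Bodn\'ar~\cite{Bod23} proved the conjecture asymptotically, and Chen, Deng, Hou, Liu, and Zhang~\cite{CDHLZ26} obtained the exact result for large $n$.

Our first main result disproves the conjecture for every $r\ge4$. It also shows that, in the range $n\le2\ell$, the conjecture holds precisely for $r\le3$.

\begin{theorem}\label{thm:main}
The following statements hold.
\begin{enumerate}
\item Conjecture~\ref{conj} is true for $r=3$ and all $\ell\le n\le2\ell$.
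\item For every $r\ge4$, there exist an integer $x$ with $r+1\le x\le2r-2$ and constants $c>1$ and $m_0$ such that
\begin{equation}\label{eq:failure}
k_r\bigl(mx,m(r-1)\bigr)\ge c^m\,k(\mathbb T_r(m,x))\qquad\text{for all }m\ge m_0.
\end{equation}
\end{enumerate}
\end{theorem}

For large $r$, every part size beyond the two known cases gives a counterexample.

\begin{theorem}\label{thm:all}
There exists $r_0$ such that, for all integers $r\ge r_0$ and $x\ge r+1$, inequality~\eqref{eq:failure} holds for some $c>1$ and $m_0$. If $x\ge2r$, then for every $m\ge1$,
\[
k_r\bigl(mx,m(r-1)\bigr)\ge1.05^{\lfloor m/r\rfloor}\,k(\mathbb T_r(m,x)).
\]
\end{theorem}

Taking $m=r$ and $x\to\infty$ shows that the conjecture fails even asymptotically in the setting of~\cite{Bod23,CDHLZ26}, where $\ell$ is fixed and $n$ is large.

We next ask how large $k_r(n,\ell)$ really is. All logarithms are natural. For $0<\beta<1$, define
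\[
\sigma_r(\beta)\coloneqq\lim_{n\to\infty}\frac1n\log\frac{2^n}{k_r(n,\lfloor\beta n\rfloor)}.
\]
The limit exists by supermultiplicativity (see Section~\ref{sec:unions}).

\begin{theorem}\label{thm:rate}
As $r\to\infty$,
\[
\left(\frac12-o(1)\right)\frac{\log^2r}{r^2}\le\sigma_r(1/2)\le(2+o(1))\frac{\log^2r}{r^2}.
\]
For every fixed $\beta\in(1/2,1)$, we have $\sigma_r(\beta)=(2\beta)^{-r+O(\log r)}$.
\end{theorem}

Conjecture~\ref{conj} would give $\sigma_r(1/2)=(\log2+o(1))/(2r)$. For fixed $\beta>1/2$, the saving in the partite construction exceeds the true value by the exponentially large factor $(2-2\beta)^{-(1-\beta)r/\beta+o(r)}$.

The closest related work counts only cliques of size $\ell$, in the language of $r$-CNFs. Amano~\cite{Ama23} studied small constructions for this problem, and Gurumukhani, K\"unnemann, and Paturi~\cite{GKP24} connected it with Tur\'an systems and designs. Our use of designs follows that connection. For $r=3$, Gurumukhani, Kleber, Paturi, Rosin, Saks, and Talebanfard~\cite{GKPRST26} proved that there are at most $2^{n-\ell}(3/2)^{\ell/2}$ cliques of size $\ell$. Our proof of Theorem~\ref{thm:main}(i) uses their idea of strengthening the induction hypothesis according to the number of edges of size two. Lecomte and Ramakrishnan~\cite{LR26} showed that block constructions are not optimal for general CNFs of large width. Their formulas are not monotone, and so do not yield hypergraphs.

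Section~\ref{sec:prelim} passes to independent sets and collects the general estimates. Section~\ref{sec:three} proves Theorem~\ref{thm:main}(i), and Section~\ref{sec:four} proves Theorem~\ref{thm:main}(ii). Theorems~\ref{thm:all} and~\ref{thm:rate} are proved in Section~\ref{sec:large}. Section~\ref{sec:remarks} gives an application and states what is not settled here.

All the counterexamples arise by replacement. The complement of $\mathbb T_r(m,x)$ is a disjoint union of complete $r$-graphs, and we replace some of its components without increasing the independence number. For small parts we use covering designs or sparse random hypergraphs. For large parts we distribute the vertices of one component among $r-1$ others, and place a sparse Tur\'an system on each enlarged set.

\section{Independent sets in hypergraphs}\label{sec:prelim}

For a hypergraph $\G$ on $n$ vertices, let $I(\G)$ be the number of independent sets, $\alpha(\G)$ the independence number, and $\tau(\G)=n-\alpha(\G)$ the transversal number. By complementation, $k_r(n,\ell)$ is the maximum of $I(\G)$ over $n$-vertex $r$-graphs with $\alpha(\G)\le\ell$. We write $h(\beta)\coloneqq-\beta\log\beta-(1-\beta)\log(1-\beta)$.

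\subsection{Disjoint unions}\label{sec:unions}

Under disjoint unions, $I$ is multiplicative and $\alpha$ is additive. Thus $k_r(n,\lfloor\beta n\rfloor)$ is supermultiplicative for large $n$, and Fekete's lemma shows that $\sigma_r(\beta)$ exists.

We say that an $n$-vertex $r$-graph $\G$ \emph{beats} an integer $x\ge r$ if
\[
\alpha(\G)\le\frac{(r-1)n}{x}\qquad\text{and}\qquad I(\G)>V(x,r-1)^{n/x}.
\]

\begin{lemma}\label{lem:beats}
Let $u$ be a positive integer. If an $r$-graph $\G$ on $ux$ vertices satisfies $\alpha(\G)\le u(r-1)$ and $I(\G)\ge\lambda V(x,r-1)^u$, then
\[
k_r\bigl(mx,m(r-1)\bigr)\ge\lambda^{\lfloor m/u\rfloor}V(x,r-1)^m\qquad\text{for all }m\ge1.
\]
In particular, if some $r$-graph beats $x$, then~\eqref{eq:failure} holds for some $c>1$ and $m_0$.
\end{lemma}

\begin{proof}
Take $\lfloor m/u\rfloor$ disjoint copies of $\G$ and fill the remaining vertices with copies of $K_x^r$. For the last assertion, apply this to the union of $x$ copies of an $r$-graph that beats $x$.
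\end{proof}

\subsection{Two upper bounds}

The first bound is essentially~\cite[Theorem~8]{FGT22}, and the second comes from de Caen's extension~\cite{dC83} of the Moon--Moser inequality. We include the short proofs.

\begin{lemma}\label{lem:tau}
If $\G$ has $n$ vertices and all its edges have size between $1$ and $r$, then $I(\G)\le2^n(1-2^{-r})^{\tau(\G)}$.
\end{lemma}

\begin{proof}
We use induction on $n$. The claim is clear if there are no edges. Otherwise, choose an inclusion-minimal edge $\{v_1,\dots,v_s\}$. The independent sets containing $v_1,\dots,v_{j-1}$ but not $v_j$ correspond to the independent sets of the hypergraph on the other $n-j$ vertices with edges $E\setminus\{v_1,\dots,v_{j-1}\}$, where $v_j\notin E\in\G$. These edges are nonempty. Adding $v_j$ to a transversal of them gives a transversal of $\G$, so their transversal number is at least $\tau(\G)-1$. The result follows from $\sum_{j=1}^s2^{-j}\le1-2^{-r}$.
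\end{proof}

\begin{lemma}\label{lem:decaen}
Let $n\ge\ell\ge r-1$, and let $\G$ be an $n$-vertex $r$-graph with $\alpha(\G)\le\ell$. The number $f_j$ of independent $j$-sets satisfies
\[
f_j\le\binom nj\exp\left(-\frac{n-\ell}{n}\binom jr\Big/\binom{\ell}{r-1}\right).
\]
\end{lemma}

\begin{proof}
We may assume $j\le\alpha\coloneqq\alpha(\G)$. For an independent set $S$, let $\phi(S)$ count the vertices $v\notin S$ for which $S\cup\{v\}$ is independent. Write the average of $\phi$ over independent $j$-sets as $n-j-b_j$. Then $(j+1)f_{j+1}=(n-j-b_j)f_j$ and $b_\alpha=n-\alpha$.

If $S\cup\{v\}$ contains an edge, then at most $r-1$ vertices $u\in S$ make $(S\setminus\{u\})\cup\{v\}$ independent. Summing over independent sets and using the Cauchy--Schwarz inequality, we obtain for $j\ge1$
\[
jf_j(n-j+1-b_{j-1})\le\sum_{|T|=j-1}\phi(T)^2
=\sum_{|S|=j}\sum_{u\in S}\phi(S\setminus\{u\})
\le f_j\bigl(j(n-j+1-b_j)+(r-1)b_j\bigr).
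\]
Hence $jb_{j-1}\ge(j-r+1)b_j$. Iterating downwards from $\alpha$ gives $b_j\ge(n-\ell)\binom j{r-1}/\binom\ell{r-1}$. Finally,
\[
f_j=\binom nj\prod_{i<j}\left(1-\frac{b_i}{n-i}\right)\le\binom nj\exp\Bigl(-\frac1n\sum_{i<j}b_i\Bigr),
\]
and $\sum_{i<j}\binom i{r-1}=\binom jr$.
\end{proof}

\subsection{A random construction}

The next lemma combines the first-moment construction of Erd\H os~\cite{Erd64} with Harris's inequality~\cite{Har60}, which says that decreasing events are positively correlated under a product measure.

\begin{lemma}\label{lem:random}
Fix $r\ge2$ and $0<\beta<1$. As $n\to\infty$, there is an $n$-vertex $r$-graph $\G$ with $\alpha(\G)\le\lfloor\beta n\rfloor$ and the following property. For $0<\gamma\le1/2$, a set containing each vertex independently with probability $\gamma$ is independent in $\G$ with probability at least
\[
\exp\bigl(-(2h(\beta)+o(1))(\gamma/\beta)^rn\bigr).
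\]
In particular, $\sigma_r(\beta)\le2h(\beta)(2\beta)^{-r}$.
\end{lemma}

\begin{proof}
Choose $M$ uniformly random $r$-sets independently. A fixed set of size $\lfloor\beta n\rfloor+1$ contains none of them with probability at most $\exp(-(\beta^r+o(1))M)$. There are $e^{(h(\beta)+o(1))n}$ such sets, so a suitable $M=(h(\beta)+o(1))\beta^{-r}n$ gives an $r$-graph with the required independence number. By Harris's inequality, the probability in the statement is at least $(1-\gamma^r)^M\ge e^{-2\gamma^rM}$. The last assertion is the case $\gamma=1/2$.
\end{proof}

\section{Counting cliques in \texorpdfstring{$3$}{3}-graphs}\label{sec:three}

We first state an inequality for hypergraphs with edges of sizes two and three. We then prove it by branching and deduce Theorem~\ref{thm:main}(i).

\subsection{An extremal result for mixed systems}

A \emph{mixed system} is a hypergraph whose edges have size two or three. We call these edges its pairs and triples. Let $A\coloneqq11/7$ and $B\coloneqq(7^4/11^3)^{1/2}>1$, so that $A^3B^2=7$ and $A^4B^2=11$. For a mixed system on $n$ vertices, put
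\[
\zeta(\G)\coloneqq\frac{I(\G)}{A^nB^{\alpha(\G)}}.
\]
This quantity is multiplicative under disjoint unions, and $\zeta(K_3^3)=\zeta(K_4^3)=1$. Define
\[
c_0\coloneqq1,\qquad c_1\coloneqq0.912,\qquad c_2\coloneqq0.832,\qquad
c_p\coloneqq\frac{28}{11^{3/2}}=0.7674\ldots\quad(p\ge3).
\]

\begin{proposition}\label{prop:mixed}
Every mixed system $\G$ with $p$ pairs satisfies $\zeta(\G)\le c_p$. Moreover:
\begin{enumerate}
\item if $p\ge3$ and equality holds, then $p=3$ and the pairs form a triangle;
\item if $p=0$, then equality holds if and only if every component is $K_3^3$ or $K_4^3$.
\end{enumerate}
\end{proposition}

\subsection{The branching inequalities}

Let $G$ be the graph formed by the pairs of $\G$, and let $d(v)$ be the degree of $v$ in $G$. A \emph{leaf} is a vertex with $d(v)=1$. We write $\G-v$ for the system obtained by deleting $v$ and all edges containing it. To form $\G/v$, replace each triple $vyz$ by the pair $yz$, and then delete $v$ and its neighbors in $G$. The independent sets of $\G/v$ correspond to those of $\G$ containing $v$.

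Set $a\coloneqq A^{-1}$ and $g_d\coloneqq A^{-d-1}B^{-1}$. We will use
\[
a<0.6364,\quad g_0<0.4739,\quad g_1<0.3016,\quad g_2<0.1919,\quad g_3<0.1222,
\]
together with the identities $c_3=4g_2$ and $a+g_0c_3=1$.

Since $I(\G)=I(\G-v)+I(\G/v)$ and $\alpha(\G/v)\le\alpha(\G)-1$, we have
\begin{equation}\label{eq:b1}
\zeta(\G)\le a\,\zeta(\G-v)+g_{d(v)}\,\zeta(\G/v).
\end{equation}
Suppose that $v$ is a leaf lying in no triple, and let $u$ be its neighbor. Then $I(\G-u)=2I(\G-u-v)$ and $\alpha(\G-u-v)\le\alpha(\G)-1$. Therefore
\begin{equation}\label{eq:b2}
\zeta(\G)\le2g_1\,\zeta(\G-u-v)+g_{d(u)}\,\zeta(\G/u).
\end{equation}

\subsection{Proof of Proposition~\ref{prop:mixed}}

\begin{proof}
We use induction on the number of vertices, and then on the number of triples. The system with no vertices has $\zeta=1$. Deleting a triple that contains a pair of $G$ does not change the independent sets, so we assume there is no such triple. Consequently, every triple through $v$ gives a new pair in $\G/v$.

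\medskip\noindent\textbf{Case 1: some vertex $v$ has $d(v)\ge3$.}
By~\eqref{eq:b1}, $\zeta(\G)\le a+g_3<0.759<c_3$. From now on, $G$ has maximum degree at most two.

\medskip\noindent\textbf{Case 2: some leaf $v$ lies in no triple.}
Let $u$ be its neighbor. If $d(u)=1$, then~\eqref{eq:b2} gives $\zeta(\G)\le3g_1c_{p-1}<0.905c_{p-1}<c_p$. If $d(u)=2$, it gives $\zeta(\G)\le2g_1c_{p-2}+g_2$. This is less than $0.796$ for $p=2$ and less than $0.743$ for $p\ge3$. From now on, every leaf lies in a triple.

\medskip\noindent\textbf{Case 3: the pairs form a nonempty matching.}
For a leaf $v$, the system $\G/v$ has at least $p$ pairs. Thus $\zeta(\G)\le ac_{p-1}+g_1c_p$. For $p=1$, $p=2$, and $p\ge3$, this is less than $0.9115$, $0.8314$, and $0.761$, respectively.

\medskip\noindent\textbf{Case 4: some vertex $u$ has $d(u)=2$.}
Now $\zeta(\G)\le ac_{p-2}+g_2\zeta(\G/u)$. This is less than $0.829$ for $p=2$ and less than $0.722$ for $p\ge4$. Suppose that $p=3$. If $\G/u$ has a pair for some choice of $u$, then $\zeta(\G)\le(a+g_2)c_1<0.756$. Otherwise, no vertex of degree two lies in a triple, and the three pairs form a triangle or a path.

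A triangle is then a component of $\G$, and its $\zeta$-value is $4g_2=c_3$. Induction applied to the rest gives $\zeta(\G)\le c_3$. For a path $vuu'v'$, the vertex $u'$ is a leaf of $\G-u$ lying in no triple, while its neighbor $v'$ lies in a triple of $\G-u$. By~\eqref{eq:b2}, $\zeta(\G-u)\le2g_1+g_1c_1<0.879$. Hence $\zeta(\G)<0.879a+g_2<c_3$.

This proves the bound for $p\ge1$, as well as~(i).

\medskip\noindent\textbf{Case 5: $p=0$.}
We may assume that $\G$ is connected. A single vertex has $\zeta=2g_0<1$ and a single triple has $\zeta=1$, so assume that $\G$ has at least two triples.

Suppose first that some vertex $v$ lies in at least three triples. Then~\eqref{eq:b1} gives $\zeta(\G)\le a+g_0c_3=1$. If equality holds, then $\alpha(\G-v)=\alpha(\G)$, every component of $\G-v$ is $K_3^3$ or $K_4^3$, and the link of $v$ is a triangle on a set $T$. Any choice of two vertices from each component of $\G-v$ is a maximum independent set, so it must contain two vertices of $T$. A component containing $j$ vertices of $T$ can be made to contribute only $\max\{0,j-1\}$ of them if it is $K_3^3$, and only $\max\{0,j-2\}$ if it is $K_4^3$. It follows that $T$ is itself a component of $\G-v$, and so $\G=K_4^3$.

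Next suppose that some vertex $v$ lies in exactly one triple $vyz$. There are $2I(\G/v)$ independent sets not containing both $y$ and $z$. The others correspond to the independent sets of $\G'\coloneqq(\G/y)/z$. If $yz$ lies in $t$ triples, then $\G'$ has $n-2-t$ vertices and $\alpha(\G')\le\alpha(\G)-2$. Hence
\[
\zeta(\G)\le2g_0c_1+\tfrac17a^{t-1}\zeta(\G').
\]
If $t\ge2$, then $a^{t-1}<c_1$. If $t=1$, then connectivity gives another triple containing exactly one of $y,z$, so $\G'$ has a pair. In both cases $\zeta(\G)\le(2g_0+\frac17)c_1<0.995$.

Finally, suppose that every vertex lies in exactly two triples. Let $\Gamma$ be the multigraph whose vertices are the triples, with one edge for each vertex of $\G$, joining the two triples containing it. Then $\Gamma$ is connected and cubic, so it has even order. Every subfamily $\mathcal F$ of triples satisfies $\tau(\mathcal F)=|\mathcal F|-\nu(\Gamma[\mathcal F])$, where $\nu$ is the matching number. Gallai's lemma (see~\cite[Section~3.1]{LP86}) implies that a connected graph in which every vertex is missed by some maximum matching has odd order. Thus some triple $E$ satisfies $\nu(\Gamma-E)=\nu(\Gamma)-1$. Removing the edge $E$ from $\G$ preserves $\alpha$ and strictly increases $I$. By induction, $\zeta(\G)<1$.
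\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}(i)}

\begin{proof}
Let $\G$ be an $n$-vertex $3$-graph with $\alpha(\G)\le\ell$, and put $x\coloneqq2n/\ell\in[2,4]$. The function $V(x,2)=(x^2+x+2)/2$ takes the values $4,7,11$ at $x=2,3,4$. It is log-concave on $[2,4]$, since the second derivative of its logarithm has the sign of $3-2x-2x^2$.

If $x\le3$, then Lemma~\ref{lem:tau} gives
\[
I(\G)\le2^n(7/8)^{n-\ell}=\bigl(4^{3-x}7^{x-2}\bigr)^{\ell/2}\le V(x,2)^{\ell/2}.
\]
If $x\ge3$, then Proposition~\ref{prop:mixed} gives
\[
I(\G)\le A^nB^\ell=\bigl(7^{4-x}11^{x-3}\bigr)^{\ell/2}\le V(x,2)^{\ell/2}.
\]
For $x=2$, equality means that $\G$ has no edges. For $x\in\{3,4\}$, equality forces $\alpha(\G)=\ell$ and $\zeta(\G)=1$. Then $\G$ has $\ell/2$ components, each equal to $K_3^3$ or $K_4^3$, and counting vertices shows that all of them are $K_x^3$. This proves uniqueness.
\end{proof}

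\section{Counterexamples for every \texorpdfstring{$r\ge4$}{r at least 4}}\label{sec:four}

A $(v,s,t;b)$-covering is a family of at most $b$ subsets of size $s$ in a $v$-set, called blocks, such that every $t$-set lies in a block. The complements of the blocks form an $r$-graph $\G$ with $r=v-s$. A set contains an edge of $\G$ exactly when its complement lies in a block. Therefore
\begin{equation}\label{eq:cover}
\tau(\G)\ge t+1\qquad\text{and}\qquad 2^v-I(\G)\le V(v,t)+b\bigl(2^s-V(s,t)\bigr).
\end{equation}

\subsection{Uniformities four to seven}

\begin{lemma}\label{lem:smallr}
For $4\le r\le7$, some $r$-graph beats $2r-2$.
\end{lemma}

\begin{proof}
By~\eqref{eq:cover}, a $(2r,r,r-1;b)$-covering gives an $r$-graph on $2r$ vertices with $\alpha\le r$ and $I\ge V(2r,r)-b$. We use the following values.
\begin{center}
\begin{tabular}{cccc}
\toprule
$r$&$b$&$V(2r,r)-b$&$V(2r-2,r-1)^{r/(r-1)}$\\
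\midrule
4&14&149&$42^{4/3}<146$\\
5&51&587&$163^{5/4}<583$\\
6&132&2378&$638^{6/5}<2322$\\
7&600&9308&$2510^{7/6}<9254$\\
\bottomrule
\end{tabular}
\end{center}
The coverings for $r=4,6$ are the Steiner systems $S(3,4,8)$ and $S(5,6,12)$. The existence of a $(10,5,4;51)$-covering and a $(14,7,6;600)$-covering follows from the tables of Gordon, Kuperberg, and Patashnik~\cite{GKP95}. In each row, the third entry exceeds the fourth.
\end{proof}

\subsection{Uniformities at least eight}

Here the conjecture fails already for $x=r+1$. We use the following criterion.

\begin{lemma}\label{lem:criterion}
Let $r\ge8$. Suppose that finitely many $r$-graphs $\G_j$, on $v_j$ vertices, satisfy $\tau(\G_j)\ge\tau_j$ and $I(\G_j)\ge(1-\delta_j2^{-r})2^{v_j}$, where $\tau_j$ is a positive integer and $0\le\delta_j\le12$. Put
\[
u\coloneqq\sum_j\tau_j\qquad\text{and}\qquad D\coloneqq\sum_j\delta_j\bigl(1+0.6\,\delta_j2^{-r}\bigr).
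\]
If $\sum_jv_j\le(r+1)u/2$ and $D<(r+2)u/4$, then some $r$-graph beats $r+1$.
\end{lemma}

\begin{proof}
Take two disjoint copies of every $\G_j$, and add isolated vertices to obtain an $r$-graph $\G$ on $n=u(r+1)$ vertices. Then $\alpha(\G)\le u(r-1)$. Since $-\log(1-y)\le y+0.6y^2$ for $0\le y\le0.05$,
\[
\frac{I(\G)}{2^n}\ge\exp(-2^{1-r}D)>\exp\left(-\frac{u(r+2)}{2^{r+1}}\right)
\ge\left(1-\frac{r+2}{2^{r+1}}\right)^u=\frac{V(r+1,r-1)^u}{2^n}.\qedhere
\]
\end{proof}

We need three kinds of coverings.
\begin{enumerate}
\item A $(v,s,1;\lceil v/s\rceil)$-covering exists for all $v\ge s\ge1$.

\item The translates of $\{0,1,3,7\}$ in $\mathbb Z_{12}$ and of $\{0,1,3,9\}$ in $\mathbb Z_{13}$ give a $(12,4,2;12)$-covering and a $(13,4,2;13)$-covering. For a $(15,5,2;14)$-covering, delete a point $z$ from the projective plane of order three and double the remaining points of one line through $z$. The nine lines missing $z$ become $5$-sets. Use one block for each of the three short lines. Two more blocks cover the doubled line, apart from one pair of twins, which is already covered.

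\item For $r\ge11$, write $r=6q+j$ with $0\le j\le5$. Replace each point of the affine plane of order three by $q$ or $q+1$ vertices. For $j=0,\dots,5$, use the larger size at $0,3,4,6,7,8$ points, respectively, with no three collinear when $j\in\{1,2\}$. The total number $v$ of vertices is at most $3(r+1)/2$. Each line has at most $3q$ vertices if $j=0$, at most $3q+2$ if $j\in\{1,2\}$, and at most $3q+3$ otherwise. In every case this bound equals $v-r$. Enlarging the lines if necessary gives a $(v,v-r,2;12)$-covering.
\end{enumerate}

\begin{lemma}\label{lem:larger}
For every $r\ge8$, some $r$-graph beats $r+1$.
\end{lemma}

\begin{proof}
For $r\ge15$, use one covering of type~(iii). Its $r$-graph has at most $12$ edges, so the union bound lets us take $\delta_1=12$ and $u=3$. Then $D<12.1<3(r+2)/4$, and Lemma~\ref{lem:criterion} applies.

For $8\le r\le14$, use the coverings below with the indicated multiplicities. By~\eqref{eq:cover}, we may take $\tau_j=t+1$ and $\delta_j=2^{-s}\bigl(V(v,t)+b(2^s-V(s,t))\bigr)$.
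\begin{center}
\begin{tabular}{clccccc}
\toprule
$r$&coverings&$\delta_j$&$\sum v_j$&$u$&$D<$&$(r+2)u/4$\\
\midrule
8&$2\times(12,4,2;12)$, $3\times(10,2,1;5)$&$139/16,\ 4$&54&12&29.85&30\\
9&$(13,4,2;13)$, $(12,3,1;4)$&$157/16,\ 29/8$&25&5&13.57&13.75\\
10&$2\times(15,5,2;14)$, $3\times(12,2,1;6)$&$345/32,\ 19/4$&66&12&35.99&36\\
11&$2\times(17,6,2;12)$, $(14,3,1;5)$&$329/32,\ 35/8$&48&8&25.01&26\\
12&$(18,6,2;12)$, $(14,2,1;7)$&$169/16,\ 11/2$&32&5&16.09&17.5\\
13&$(21,8,2;12)$&$715/64$&21&3&11.19&11.25\\
14&$(22,8,2;12)$&$1441/128$&22&3&11.27&12\\
\bottomrule
\end{tabular}
\end{center}
Every row satisfies both conditions of Lemma~\ref{lem:criterion}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
Combine Lemmas~\ref{lem:smallr} and~\ref{lem:larger} with Lemma~\ref{lem:beats}.
\end{proof}

\section{Counting cliques in large uniformity}\label{sec:large}

In the first two subsections, put $R\coloneqq r-1$ and $\beta\coloneqq R/x$. We use the standard estimates~\cite[Chapter~10, Lemma~7]{MS77}
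\begin{equation}\label{eq:stirling}
\frac{1}{\sqrt{8x\beta(1-\beta)}}\le\binom xRe^{-xh(\beta)}\le\frac{1}{\sqrt{2\pi x\beta(1-\beta)}}.
\end{equation}

\subsection{Small parts}

\begin{lemma}\label{lem:smallx}
If $r$ is sufficiently large and $r+1\le x\le2r-10\log r$, then some $r$-graph beats $x$.
\end{lemma}

\begin{proof}
Since $V(x,R)\le2^x-\binom xr$, we have $V(x,R)^{1/x}\le2\exp\bigl(-\binom xr2^{-x}/x\bigr)$. By Lemma~\ref{lem:random}, it suffices to prove $\binom xr2^{-x}(2\beta)^r>2xh(\beta)$.

Put $j\coloneqq x-R\ge2$. From~\eqref{eq:stirling} and $\beta\ge1/2$,
\[
\binom xr2^{-x}(2\beta)^r=\frac jr\binom xR\beta^r2^{1-j}
\ge\frac{2\beta j}{r\sqrt{8j}}\left(\frac{x}{2j}\right)^j\ge\frac1{2r}\left(\frac{x}{2j}\right)^j.
\]
We therefore need $(x/2j)^j>4rxh(\beta)$. If $j=2$, the left side is $(r+1)^2/16$ and the right side is $O(r\log r)$.

For $j\ge3$, the right side is at most $8r^2$. The function $f(j)\coloneqq j\log\frac{R+j}{2j}$ is concave, as $f''(j)=-R^2/(j(R+j)^2)$. At the endpoints of $[3,\,r+1-10\log r]$, its values are $(3-o(1))\log r$ and $(5-o(1))\log r$. Hence $(x/2j)^j\ge r^{3-o(1)}$ throughout this interval.
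\end{proof}

\subsection{Large parts}

Pikhurko~\cite{Pik25} proved that, for all $n>r$, there is an $n$-vertex $r$-graph with independence number at most $r$ and at most $\frac{6.239}{r+1}\binom nr$ edges. We use these hypergraphs in the replacement step.

\begin{lemma}\label{lem:largex}
If $r$ is sufficiently large and $x\ge2r-10\log r$, then there is an $r$-graph $\G$ on $rx$ vertices with $\alpha(\G)\le r(r-1)$ and $I(\G)\ge1.05\,V(x,r-1)^r$.
\end{lemma}

\begin{proof}
Put $\rho\coloneqq x/R\ge1.9$, and write $x=a_1+\dots+a_R$ with $a_i\in\{\lfloor\rho\rfloor,\lceil\rho\rceil\}$. Let $\G_i$ be Pikhurko's $r$-graph on $x+a_i$ vertices, and let $\G$ be the disjoint union of $\G_1,\dots,\G_R$. It has $rx$ vertices and $\alpha(\G)\le rR$.

For $0\le t\le R$, define
\[
Q_i(t)\coloneqq\binom{x+a_i}{t+1}\Big/\binom xt
=\frac{x+1}{t+1}\prod_{j=1}^{a_i-1}\left(1-\frac{t+1}{x+1+j}\right)^{-1}.
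\]
We claim that
\begin{equation}\label{eq:Q}
\prod_{i=1}^RQ_i(t)\ge e^{xh(\beta)-0.6}\qquad\text{for all }0\le t\le R.
\end{equation}
There are $x-R$ pairs $(i,j)$ with $1\le j<a_i$. Since $\sum_i a_i^2\le R(\rho^2+1/4)$, the average of $j$ over these pairs is
\[
\bar\jmath=\frac{\sum_i\binom{a_i}2}{x-R}\le\frac\rho2+\frac1{8(\rho-1)}\le0.6\rho.
\]
The function $y\mapsto-\log(1-(t+1)/y)$ is convex for $y>t+1$. Setting $q\coloneqq(t+1)/(x+1+\bar\jmath)$, Jensen's inequality gives
\[
\prod_iQ_i(t)\ge\left(1+\frac{\bar\jmath}{x+1}\right)^{-R}q^{-R}(1-q)^{-(x-R)}.
\]
The first factor is at least $e^{-0.6}$. The remaining product is minimized at $q=\beta$, where it equals $e^{xh(\beta)}$. This proves~\eqref{eq:Q}.

Write $W\coloneqq V(x,R)$, $\omega\coloneqq\binom xR/W$, and $\kappa\coloneqq We^{-xh(\beta)}$. Let $m_t\coloneqq\binom xt$ for $t<R$, and let $m_R\coloneqq(1-\frac{6.239}{r+1})\binom xR$. Then $I(\G_i)\ge\sum_tm_tQ_i(t)$. By H\"older's inequality and~\eqref{eq:Q},
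\begin{equation}\label{eq:holder}
I(\G)\ge\Bigl(\sum_tm_t\prod_iQ_i(t)^{1/R}\Bigr)^R
\ge e^{xh(\beta)-0.6}\,W^R\left(1-\frac{6.239\,\omega}{r+1}\right)^R
\ge\frac{e^{-0.6-7\omega}}{\kappa}\,W^r.
\end{equation}

By~\eqref{eq:stirling}, $\kappa\omega\le r^{-1/2}$. We also have $\kappa\le1/2+o(1)$ as $r\to\infty$, uniformly in $x$. Indeed, if $\beta\le1/2$, then
\[
\kappa\le\sum_{t\le R}\binom xt\beta^t(1-\beta)^{x-t}=\frac12+o(1)
\]
by the Berry--Esseen theorem, because this binomial distribution has mean $R$ and variance at least $R/2$. If $\beta>1/2$, then $x=2R-O(\log r)$, so $W=(1/2+o(1))2^x$ and $xh(\beta)=x\log2-o(1)$.

If $\omega\le r^{-1/4}$, the coefficient of $W^r$ in~\eqref{eq:holder} is at least $2e^{-0.6}-o(1)>1.05$. Otherwise $\kappa\le r^{-1/4}$, and the coefficient is at least $e^{-7.6}r^{1/4}>1.05$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
Lemmas~\ref{lem:smallx} and~\ref{lem:largex} cover every $x\ge r+1$. Apply Lemma~\ref{lem:beats}, with $u=r$ and $\lambda=1.05$ in the second range.
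\end{proof}

\subsection{Proof of Theorem~\ref{thm:rate}}

\begin{proof}
Let $0<\varepsilon<1$ and $\gamma\coloneqq(1-\varepsilon)/2$. By Hoeffding's inequality, at most $2^ne^{-\varepsilon^2n/2}$ subsets have size at most $\gamma n$. Applying Lemma~\ref{lem:decaen} to all larger sizes and letting $n\to\infty$ gives
\begin{equation}\label{eq:sigma}
\sigma_r(\beta)\ge\min\left\{\frac{\varepsilon^2}{2},\ \frac{\beta(1-\beta)}{r}\left(\frac{1-\varepsilon}{2\beta}\right)^r\right\}.
\end{equation}
For fixed $\beta>1/2$, take $\varepsilon=1/r$. Together with Lemma~\ref{lem:random}, this shows that for large $r$,
\[
\frac{\beta(1-\beta)}{4r}(2\beta)^{-r}\le\sigma_r(\beta)\le2h(\beta)(2\beta)^{-r},
\]
which proves the second assertion.

For $\beta=1/2$, take $\varepsilon=(\log r-3\log\log r)/r$. The second term in~\eqref{eq:sigma} is $(1+o(1))\log^3r/(4r^2)$, so the minimum is $(1/2-o(1))\log^2r/r^2$.

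For the upper bound on $\sigma_r(1/2)$, take instead $\varepsilon=2\log r/r$. Let $\G$ be given by Lemma~\ref{lem:random} with $\beta=1/2$, and let $S$ contain each vertex independently with probability $\gamma$. Since $(2\gamma)^r\le r^{-2}$ and $2\log2<1.4$, the set $S$ is independent with probability at least $e^{-1.4n/r^2}$ for large $n$. By Hoeffding's inequality, $|S|<(\gamma-1/r)n$ with probability at most $e^{-2n/r^2}$.

Thus the independent sets of size at least $(\gamma-1/r)n$ have total probability at least $\frac12e^{-1.4n/r^2}$. Each has probability at most $e^{-nh(\gamma)}\bigl((1-\gamma)/\gamma\bigr)^{n/r}$. It follows that
\[
\sigma_r(1/2)\le\log2-h(\gamma)+\frac1r\log\frac{1+\varepsilon}{1-\varepsilon}+\frac{1.4}{r^2}
=(2+o(1))\frac{\log^2r}{r^2},
\]
where we used $\log2-h(\gamma)=\varepsilon^2/2+O(\varepsilon^4)$.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

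Our results apply directly to the dimension that motivated Conjecture~\ref{conj}. For $S\subseteq\{0,1\}^n$, let $\mathbb U_r(S)$ be the largest size of a set of coordinates all of whose $r$-subsets are shattered by $S$. Frankl, Gryaznov, and Talebanfard~\cite{FGT22} proved that the largest size of a set $S$ with $\mathbb U_r(S)\le\ell$ is $k_r(n,\ell)$. Theorems~\ref{thm:main} and~\ref{thm:rate} therefore give the following.

\begin{corollary}
If $S\subseteq\{0,1\}^n$ and $\mathbb U_3(S)\le n/2$, where $4\mid n$, then $|S|\le11^{n/4}$, and this is sharp. For large $r$, and $n$ sufficiently large in terms of $r$, the largest set $S\subseteq\{0,1\}^n$ with $\mathbb U_r(S)\le n/2$ has size $2^{n-\Theta(n\log^2r/r^2)}$.
\end{corollary}

Three questions are not settled here. First, our induction does not prove Conjecture~\ref{conj} for $r=3$ and $n>2\ell$. Second, for small $r\ge4$ our counterexamples have bounded $n/\ell$, and we do not determine the least $r$ for which the conjecture fails with $\ell$ fixed and $n\to\infty$. Third, the bounds on $\sigma_r(1/2)$ differ by a factor of four. This comes from the factor of order $r$ between the exponents in Lemmas~\ref{lem:decaen} and~\ref{lem:random}.

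\end{document}
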